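# The inverse problem for heterogeneous relaxation: Recovery of exchange rates from inhomogeneous optical lineshapes

Claude

*Autonomous unpublished manuscript*

*Spectral diffusion in a heterogeneous liquid is commonly described by an Ornstein–Uhlenbeck process whose rate switches among several environments. We determine what two-time data reveal about the switching. For any finite number $N$ of environments with distinct rates, the conditional probability of the frequency fixes the mean lifetime of each environment. This holds for arbitrary memory in the switching and for an arbitrary, unknown change of the frequency during exchange. For Markovian, frequency-conserving exchange with detailed balance, we classify the networks that share a lineshape. The lineshape determines every network of at most four environments, but not every network of five or more. For every $N$, the first $N$ spectral moments determine almost every network, and with it all multi-time correlation functions.*

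## I. Introduction

The emission line of chromophores in a supercooled liquid shifts and changes its shape while the solvent relaxes. Some molecules sit in fast environments and others in slow ones, and the time-dependent linewidth reflects this difference [1]. Whether the line also shows how long an environment lasts has been disputed.

Richert [2] inferred long-lived heterogeneity from the linewidth. Diezemann, Hinze and Sillescu [3] then solved several two-state exchange models built on the Ornstein–Uhlenbeck (OU) process. They found that the deviations from Gaussian behavior depend on how exchange is implemented. They concluded that even the complete two-time conditional probability does not reveal the lifetime; see also Ref. [4]. The same general view [5] underlies multi-time experiments on rate exchange [6,7].

Some positive results have been obtained since. Uneyama, Miyaguchi and Akimoto [8] noted that two relaxation functions fix the four rates of a two-state Markov model in which exchange leaves the relaxing variable unchanged. For the related Kärger model of diffusion [9] with any number of states, Jensen [10] derived a lower bound on the mean exchange rate from the kurtosis. Pemmasani [11] determined what the joint distribution of the times spent in *all* states says about a Markov chain. It fixes a reversible chain, as does the corresponding rate function by a result of Kim and Landim quoted there. A lineshape, however, depends on only *one* weighted sum of these times. We know of no earlier result that recovers a general network from such data, or that gives lifetimes when the effect of exchange on the frequency is unknown.

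Here we treat both problems for any finite number of environments. Section II summarizes the lineshape theory. Section III.A derives an inversion formula for the lifetimes, Section III.B classifies networks with equal lineshapes, and Section III.C shows when the network is unique and how many moments are needed. Section IV discusses the scope of the results.

## II. Short survey of lineshapes in exchange models

Let $x$ be the transition frequency, measured from its equilibrium mean in units of the equilibrium width. Its equilibrium density $p^{eq}(x)$ is then the standard Gaussian. Let $h_n=He_n/\sqrt{n!}$ be the orthonormal Hermite polynomials. The OU propagator with rate $\gamma$ is self-adjoint with respect to $p^{eq}$ and multiplies $h_n$ by $e^{-n\gamma t}$.

The environment is a stationary, piecewise constant process $\epsilon(t)\in\{1,\dots,N\}$. State $i$ has population $p_i>0$ and relaxation rate $\gamma_i>0$. The flux $\nu_{ij}$ is the mean number of transitions $i\to j$ per unit time and is assumed finite. The mean lifetime of environment $i$ is

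$$\tau_i=p_i/\nu_i,\qquad \nu_i=\sum_{j\ne i}\nu_{ij}. \tag{1}$$

The initial frequency is independent of the path of $\epsilon$. Given this path, $x(t)$ is an OU process with rate $\gamma_i$ while $\epsilon(t)=i$. At a transition $i\to j$, a new frequency is drawn from a probability kernel $T_{ij}(x,dx')$ that leaves $p^{eq}$ invariant. We call these kernels the *exchange rule*. The two master equation models of Ref. [3] use the *conserving* rule, $x'=x$, and the *randomizing* rule, in which $x'$ is drawn from $p^{eq}$.

For any rule, the conditional probability $P(x,t|x_0)$ gives the equilibrium correlation functions

$$C_n(t)=\langle h_n(x(t))\,h_n(x(0))\rangle . \tag{2}$$

The function $C_1$ is the Stokes shift correlation function.

For the conserving rule, $x$ is an OU process of unit rate running on the clock $\Theta(t)=\int_0^t\gamma_{\epsilon(u)}\,du$. Suppose that the initial line is $p^{eq}$ shifted by $\Delta\ne0$, so that $\langle He_n(x(0))\rangle=\Delta^n$. The time-resolved lineshape $I(x,t)$ then obeys

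$$\int dx\,He_n(x)\,I(x,t)=\Delta^nC_n(t),\qquad C_n(t)=\langle e^{-n\Theta(t)}\rangle . \tag{3}$$

Thus the first $L$ spectral moments are equivalent to $C_1,\dots,C_L$. The moments of the bounded variable $e^{-\Theta(t)}$ fix its distribution. For this rule, therefore, $I$, $P$ and the set of all $C_n$ carry the same information.

## III. Calculation of exchange rates from frequency moments

### A. Lifetimes for an arbitrary exchange rule

In this subsection the $\gamma_i$ are distinct. We assume neither the Markov property of $\epsilon(t)$ nor detailed balance.

Let $Z$ be the number of transitions in $(0,t]$, and put $\eta(t)=\langle Z\,\mathbf 1_{Z\ge2}\rangle$. Divide $(0,1]$ into $m$ equal cells. By stationarity, $m\,\eta(1/m)$ is the mean number of transitions that share a cell with another one. It tends to zero by dominated convergence. Since $\eta$ is nondecreasing, $\eta(t)=o(t)$ as $t\to0$.

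Let $c$ be the average in Eq. (2) for a fixed path of $\epsilon$. For every path, both $x(0)$ and $x(t)$ have density $p^{eq}$, so $|c|\le1$ by the Cauchy–Schwarz inequality. A path that stays in state $i$ gives $c=e^{-n\gamma_it}$. A path with a single transition $i\to j$ at time $u$ gives $c=\phi^{(n)}_{ij}e^{-n\gamma_iu-n\gamma_j(t-u)}$, where

$$\phi^{(n)}_{ij}=\int dx\,p^{eq}(x)h_n(x)\int T_{ij}(x,dx')\,h_n(x'),\qquad |\phi^{(n)}_{ij}|\le1 .$$

Consider the following sum over all transitions of the path in $(0,t]$:

$$\tilde c=e^{-n\gamma_{\epsilon(0)}t}+\sum_{(u,\,i\to j)}\left[\phi^{(n)}_{ij}e^{-n\gamma_iu-n\gamma_j(t-u)}-e^{-n\gamma_it}\right].$$

It equals $c$ when $Z\le1$. Otherwise $|c-\tilde c|\le2+2Z\le3Z$. Transitions $i\to j$ occur with the constant mean density $\nu_{ij}$, so averaging over paths gives

$$C_n(t)=\sum_i(p_i-\nu_it)\,e^{-n\gamma_it}+\sum_{i\ne j}\nu_{ij}\phi^{(n)}_{ij}\,\frac{e^{-n\gamma_it}-e^{-n\gamma_jt}}{n(\gamma_j-\gamma_i)}+\rho_n(t), \tag{4}$$

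with $|\rho_n(t)|\le3\eta(t)$ for all $n\ge1$. In particular,

$$\lim_{n\to\infty}C_n(u/n)=\sum_ip_i\,e^{-\gamma_iu}, \tag{5}$$

which determines $N$, the $p_i$ and the $\gamma_i$.

In the two sums of Eq. (4), the unknown rule affects only the amplitudes of pure exponentials, whereas $\nu_i$ multiplies $t\,e^{-n\gamma_it}$. These terms can be separated. Choose any $\theta>0$, put $q_j=e^{-\gamma_j\theta}$, and define weights $w_{il}$ by

$$\sum_{l=0}^{2N-1}w_{il}\,q^l=\frac{q-q_i}{q_i}\prod_{j\ne i}\left(\frac{q-q_j}{q_i-q_j}\right)^2 .$$

Then $\sum_lw_{il}q_j^l=0$ and $\sum_ll\,w_{il}q_j^l=\delta_{ij}$ for every $j$. Inserting $t=l\theta/n$ in Eq. (4) and summing over $l$ gives

$$\left|\,\nu_i+\frac n\theta\sum_{l=0}^{2N-1}w_{il}\,C_n(l\theta/n)\right|\le\frac{3n}{\theta}\sum_{l=0}^{2N-1}|w_{il}|\,\eta(l\theta/n). \tag{6}$$

The right side vanishes as $n\to\infty$. For a Markovian environment it is $O(1/n)$, because $\eta(t)\le\langle Z(Z-1)\rangle\le(t/\min_i\tau_i)^2$. We have obtained:

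**Result 1.** *For distinct relaxation rates, any stationary environment and any exchange rule, $P(x,t|x_0)$ determines $N$, all $p_i$, all $\gamma_i$ and all lifetimes $\tau_i$. They follow from Eqs. (1), (5) and (6), without knowledge of the rule.*

Ref. [3] observed that its two master equation models share the decay rates $1/\tau_i+n\gamma_i$ at large $n$. Equation (4) shows that the lifetime enters in the same way for every rule.

The Langevin model of Ref. [3] leads to a superposition of OU propagators, for which $C_n(t)=C_1(nt)$ for all $n$. Within the present class, this identity and Eq. (5) make $C_n(t)$ a sum of the pure exponentials $e^{-n\gamma_it}$. Equation (6) then forces all $\nu_i=0$. Hence no rule lets molecules hop between the environments while reproducing that propagator.

With detailed balance and $N\le3$, the $\nu_i$ fix all fluxes. For $N=3$ one has $\nu_{12}=(\nu_1+\nu_2-\nu_3)/2$ and its permutations. For $N\ge4$ the rule matters. With Markovian, randomizing exchange, $P$ depends on the $N(N-1)/2$ fluxes only through the $N$ numbers $\nu_i$. The conserving rule retains much more information, as we show next.

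### B. Networks with equal lineshapes

From now on a *network* is a Markovian environment with $\nu_{ij}=\nu_{ji}$ and the conserving rule. The $\gamma_i$ may coincide, which allows for hidden substates and non-exponential residence times. Define

$$v_i=\sqrt{p_i},\qquad B=\mathrm{diag}(\gamma_i),\qquad A_{ii}=\nu_i/p_i,\qquad A_{ij}=-\nu_{ij}/\sqrt{p_ip_j}\quad(i\ne j).$$

The matrix $A$ is real and symmetric, with $Av=0$. Conversely, every such matrix with nonpositive off-diagonal elements defines a network. The Feynman–Kac formula turns Eq. (3) into the familiar expression [3,8]

$$C_n(t)=v^Te^{-tM(n)}v,\qquad M(n)=A+nB. \tag{7}$$

Two networks therefore have the same lineshape exactly when all the quantities $m_k(n)=v^TM(n)^kv$ agree. These are polynomials in $n$, so we may treat $n$ as a complex variable. Below, $T$ denotes transposition without complex conjugation.

We call a network *regular* if the determinant of

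$$K(n)=\left(v,\,M(n)v,\,\dots,\,M(n)^{N-1}v\right)$$

does not vanish identically. Distinct rates guarantee regularity, since the coefficient of $n^{N(N-1)/2}$ is $\prod_iv_i\prod_{i<j}(\gamma_j-\gamma_i)$.

We first construct a transformation that preserves the lineshape. Call a vector $y\in\mathbb C^N$ with $\bar y^Ty=1$ a *dark mode* if, for some non-real $n_0$ and some $\mu\in\mathbb C$,

$$M(n_0)\,y=\mu y,\qquad v^Ty=y^Ty=y^TBy=0 . \tag{8}$$

The matrices $\Lambda=y\bar y^T$, $\bar\Lambda=\Lambda^T$ and $\Lambda_0=1-\Lambda-\bar\Lambda$ are then mutually annihilating projectors. Put

$$G(n)=\Lambda_0+b(n)\Lambda+b(n)^{-1}\bar\Lambda,\qquad b(n)=\frac{n-n_0}{n-\bar n_0}. \tag{9}$$

This matrix satisfies $G^T=G^{-1}$ and $Gv=v$, and it is real for real $n$. From $M(n)y=\mu y+(n-n_0)By$ and Eq. (8) we get

$$\bar\Lambda M\Lambda=0,\qquad \Lambda_0M\Lambda=(n-n_0)\,\Lambda_0B\Lambda .$$

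The other four off-diagonal blocks follow by transposition and complex conjugation. The map $M\mapsto GMG^{-1}$ leaves the diagonal blocks unchanged. In the nonzero off-diagonal blocks it interchanges the factors $n-n_0$ and $n-\bar n_0$. Hence

$$G\,(A+nB)\,G^{-1}=\tilde A+nB,\qquad \tilde A=A+(n_0-\bar n_0)\,[B,\Lambda-\bar\Lambda]. \tag{10}$$

The matrix $\tilde A$ is real and symmetric, satisfies $\tilde Av=0$, and has the same $m_k(n)$ as $A$. We call $A\to\tilde A$ a *flip*. It is defined regardless of the signs of the off-diagonal elements.

We now show that flips account for all coincidences of lineshapes. Equation (9) is a known dressing factor for the orthogonal group, and removing poles with such factors is the method of Refs. [12,13]. What has to be shown here is that each factor can be chosen to keep $M$ linear in $n$ and $v$ fixed.

Let $(A,B,v)$ be regular, and let $(A',B',v')$ be a network with at most $N$ states and the same lineshape. The matrix $(m_{j+k})_{0\le j,k<N}=K^TK$ has rank $N$ for generic $n$. The second network must therefore also have $N$ states and be regular. Equality of the $m_k$ gives $K^TK=K'^TK'$ and $K^TMK=K'^TM'K'$. Thus the rational matrix $Y(n)=K(n)K'(n)^{-1}$ obeys

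$$Y^TY=1,\qquad MY=YM',\qquad Yv'=v . \tag{11}$$

For real $n$ it is real and orthogonal, hence bounded. So it has no real poles. If it has no poles at all, it is a polynomial bounded on the real axis, and is constant.

Suppose instead that $Y$ has a pole of order $r\ge1$ at a non-real point $n_0$. With $z=n-n_0$, write $Y=z^{-r}(Y_0+zY_1+\dots)$, where $Y_0\ne0$. By Eq. (11), the range of $Y_0$ is invariant under $M(n_0)$. It therefore contains a normalized eigenvector $y=Y_0\xi_0$, with some eigenvalue $\mu$. The vector $\psi(z)=z^rY\xi_0=y+zy_1+\dots$ satisfies

$$v^T\psi=z^r\,v'^T\xi_0,\qquad \psi^T\psi=z^{2r}\,\xi_0^T\xi_0,\qquad \psi^T(M-\mu)\psi=z^{2r}\,\xi_0^T(M'-\mu)\xi_0 .$$

We compare the orders $z^0$ and $z^1$, using $M=M(n_0)+zB$ and the symmetry of $M(n_0)$. This gives

$$v^Ty=0,\qquad y^Ty=0,\qquad y^Ty_1=0,\qquad y^TBy=0 . \tag{12}$$

So $y$ is a dark mode. After the corresponding flip, Eq. (11) holds with $\tilde A$ in place of $A$ and $GY$ in place of $Y$.

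It remains to show that this procedure terminates. Among the vector functions $\xi(z)$ holomorphic near $z=0$, consider those for which $Y\xi$ is holomorphic. They form a subspace of finite codimension $d(n_0)$, and $d(n_0)=0$ exactly when $Y$ has no pole at $n_0$.

By Eq. (9), $G\chi$ is holomorphic whenever $\chi$ is holomorphic and $y^T\chi(0)=0$. If $\chi=Y\xi$ is holomorphic, this condition holds because $\psi^T\chi=z^r\xi_0^T\xi$. The subspace therefore loses no element when $Y$ is replaced by $GY$.

It also gains the element $z^{r-1}\xi_0$. Indeed,

$$Yz^{r-1}\xi_0=\frac yz+\frac{\psi-y}{z}$$

has a pole, while $G$ maps both terms to holomorphic functions. For the first term this follows from $Gy=b\,y$, and for the second from $y^Ty_1=0$.

Thus $d(n_0)$ decreases strictly, and by complex conjugation so does $d(\bar n_0)$. At all other points $G$ is holomorphic and invertible, so $d$ is unchanged. After finitely many flips $Y$ has no poles and is a constant real orthogonal matrix.

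Such a constant change of basis has no observable effect. Let $\Pi_\gamma$ be the spectral projectors of $B$. The probability of finding the rates $g_0,\dots,g_k$ at times separated by $t_1,\dots,t_k$ is

$$v^T\Pi_{g_0}e^{-t_1A}\Pi_{g_1}\cdots e^{-t_kA}\Pi_{g_k}v ,$$

which is invariant. So are the laws of the processes $\Theta(t)$ and $x(t)$. If the rates are distinct, order them increasingly in both networks. Then $BY=YB'$ forces $B=B'$ and makes $Y$ diagonal with entries $\pm1$. Positivity of $v$ and $v'$ gives $Y=1$. Altogether:

**Result 2.** *Two regular $N$-state networks have the same lineshape if and only if they are connected by finitely many flips and a constant real orthogonal change of basis. The intermediate matrices need not have nonnegative fluxes. If a regular network has no dark mode, its lineshape determines all multi-time correlation functions among networks with at most $N$ states. If its rates are also distinct, the lineshape determines every flux.*

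### C. Uniqueness and the number of moments

We fix $v$ and $B$, with rates that are not all equal, and ask which matrices $A$ have a dark mode. Multiplying the eigenvalue equation (8) by $v^T$ gives $n_0v^TBy=0$. The real and imaginary parts of $y$ therefore lie in the real space

$$V=\{v,Bv\}^\perp,\qquad \dim V=N-2 .$$

Since $y^Ty=0$, they are orthogonal and of equal length, and they span a plane $E\subset V$. The condition $y^TBy=0$ says that the quadratic form of $B$ on $E$ is a multiple of the Euclidean form. For $N\le3$ there is no room for such a plane.

For distinct rates and $N\ge4$, the form of $B$ cannot equal $\beta$ times the Euclidean form on all of $V$. Otherwise $B-\beta$ would map $V$ into the line $V^\perp\cap v^\perp$. Since $\dim V\ge2$, the space $V$ would then contain an eigenvector of $B$. Such an eigenvector is a multiple of a coordinate vector, and cannot be orthogonal to $v$. For $N=4$ we would need $E=V$, so there is again no dark mode.

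For $N\ge5$ we count parameters. All sets involved are semialgebraic.

- The equation $y^Ty=0$ defines an irreducible quadric of complex dimension $N-4$ in the projectivized complexification of $V$. For distinct rates, $y^TBy=0$ is an independent equation, as just shown. The direction of $y$ thus has $2(N-5)$ real parameters.
- Multiplying the eigenvalue equation by $\bar y^T$ gives $\mathrm{Im}\,\mu=(\bar y^TBy)\,\mathrm{Im}\,n_0$. The pair $(n_0,\mu)$ therefore has three real parameters.
- The action of $A$ on $v$ and on $E$ is now prescribed. A symmetric matrix on the remaining $N-3$ dimensions has $(N-2)(N-3)/2$ parameters.

The total is $N(N-1)/2-4$, so matrices with a dark mode have codimension at least four in the space of fluxes. If some rates coincide and $N\ge4$, the direction of $y$ has at most $2(N-4)$ parameters, and the codimension is at least two.

These exceptions do occur for every $N\ge5$ and all distinct rates. Two quadrics in a complex projective space of dimension $N-3\ge2$ always meet. Hence there is a normalized $y$ with $v^Ty=v^TBy=y^Ty=y^TBy=0$. Define

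$$S=i[B,\Lambda-\bar\Lambda],\qquad A_\pm=\kappa(1-vv^T)\mp aS, \tag{13}$$

with $\kappa>0$ and real $a\neq0$. The matrix $S$ is real and symmetric. It is nonzero because $\Lambda-\bar\Lambda$ has a nonzero off-diagonal element and the rates are distinct. With $\beta=\bar y^TBy$ one finds $Sv=0$ and $Sy=i(B-\beta)y$, so

$$(A_++iaB)\,y=(\kappa+ia\beta)\,y .$$

Thus $y$ is a dark mode of $A_+$ at $n_0=ia$. By Eq. (10), its flip is $A_++2aS=A_-$. For small $|a|$, both matrices describe networks in which all fluxes are positive.

As an example, take $N=5$, $p_j=1/5$, $\gamma_j=j\gamma_1$ and

$$y\propto\sqrt5\,(2,-1,-2,-1,2)+i\,(1,-4,6,-4,1).$$

Then $S$ is proportional to

$$(s_{jk})=\begin{pmatrix}0&1&-4&3&0\\1&0&2&0&-3\\-4&2&0&-2&4\\3&0&-2&0&-1\\0&-3&4&-1&0\end{pmatrix}.$$

For any $\kappa_0>0$, the two networks with transition rates $\kappa_0(5\pm s_{jk})$, $j\ne k$, have identical lineshapes at all times. Yet their rates of exchange between states 1 and 3 differ by a factor of nine.

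Finally, we reduce the data to finitely many moments. For fixed $n\ne0$, $\det K(n)$ is a nonzero polynomial in the fluxes. To see this, take an orthonormal basis that starts with $v$ and with the direction of $Bv-(v^TBv)v$. The block of $A$ on $v^\perp$ is an arbitrary symmetric matrix. It can be chosen to make $M(n)$ tridiagonal with nonzero off-diagonal elements, and then $K(n)$ is invertible. For almost all fluxes, therefore, $\det K(n)\ne0$ at $n=1,\dots,N$.

The Laplace transform of Eq. (7) is $g(s,n)/f(s,n)$, where

$$f=\det(s+M(n)),\qquad g=v^T\mathrm{adj}(s+M(n))\,v .$$

When $n$ is real and $K(n)$ is invertible, this function has $N$ distinct poles in $s$. So $C_n$ determines both $f(\cdot,n)$ and $g(\cdot,n)$ among networks with at most $N$ states. The coefficients of $f$ and $g$, viewed as polynomials in $s$, have degree at most $N-1$ in $n$. The only exception is $f(0,n)$, which has degree $N$ and vanishes at $n=0$. Interpolation from $n=1,\dots,N$ therefore gives $f$ and $g$, and with them all $C_n$.

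A number of moments proportional to $N$ is also necessary. Each $C_n$ is a normalized sum of at most $N$ exponentials, and is fixed by the $2N-1$ numbers $m_1(n),\dots,m_{2N-1}(n)$. These depend polynomially on $A$, $B$ and $v$, which together have $N(N-1)/2+2N-1$ parameters. If $L(2N-1)$ is smaller than this number, the constant rank theorem places a generic network in a continuous family with the same $C_1,\dots,C_L$. Uniqueness thus requires $L>(N+3)/4$.

Combining these facts with Results 1 and 2 gives:

**Result 3.**

*(a) Among networks with distinct relaxation rates, every network with $N\le4$ is determined by its lineshape. For $N\ge5$, the same holds outside a set of fluxes of codimension at least four.*

*(b) For every $N\ge5$, all distinct rates and all populations, there are two different networks with positive fluxes and the same lineshape.*

*(c) Fix any $N$, any populations, and any rates that are not all equal. For almost all fluxes, the first $N$ spectral moments determine all multi-time correlation functions among networks with at most $N$ states. For distinct rates they determine the network itself. The first $L\le(N+3)/4$ moments do not determine a generic network.*

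## IV. Discussion and Conclusions

The individual moments do depend on the exchange rule, as found in Ref. [3]. This dependence does not hide the lifetimes, because it can be filtered out by Eq. (6). For the master equation models of Ref. [3], and for their extension to any finite number of states, any memory and any rule, the two-time conditional probability contains every mean lifetime.

For conserving exchange with detailed balance, the two-time data generically contain the whole law of the process. This extends the two-state inversion of Ref. [8] to every $N$, and replaces a bound on one mean rate [10] by all individual rates. For reversible chains it also replaces the vector of occupation times used in Ref. [11] by the single variable $\Theta(t)$. A threshold between four and five states appears in Ref. [11] as well. There it comes from reversing parts of a chain, which has no effect under detailed balance.

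When the curve $f(s,n)=0$ is smooth, uniqueness can also be read off from Dixon's classical relation between contact curves and symmetric determinants [14]. Result 2 needs no smoothness, and this is what makes the sharp threshold accessible.

Sections III.B and III.C use only Eq. (7) and its polynomial dependence on $n$. The results on networks therefore also apply to the Kärger model, with $n$ replaced by the squared wave number. They apply likewise to isotropic rotational diffusion with orientation-conserving exchange, with $n$ replaced by $l(l+1)$.

Two of the physical assumptions cannot be dropped. The first is that the frequency diffuses between exchange events. Suppose that it could instead be randomized at rate $1/\tau_i$ inside a *static* environment $i$. This gives the same $P(x,t|x_0)$ as Markovian, randomizing exchange, so the general caution of Ref. [5] remains valid when the motion within an environment is unrestricted. The second is detailed balance in Results 2 and 3, since a chain and its time reversal give the same distribution of $\Theta(t)$.

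All results concern exact data and finitely many environments. We have not analyzed the sensitivity to noise, which will grow when relaxation rates are close, and we draw no conclusion about the lifetime in a particular liquid. Continuous rate distributions remain open, as does the exact number of moments needed between $(N+3)/4$ and $N$.

## References

[1] H. Wendt and R. Richert, Phys. Rev. E **61**, 1722 (2000); R. Richert, J. Chem. Phys. **114**, 7471 (2001).

[2] R. Richert, J. Chem. Phys. **115**, 1429 (2001).

[3] G. Diezemann, G. Hinze and H. Sillescu, *Stochastic models for heterogeneous relaxation: Application to inhomogeneous optical lineshapes*, arXiv:cond-mat/0108539 (2001).

[4] G. Diezemann, *Time-dependent optical linewidth in fluctuating environments: Stochastic models*, arXiv:cond-mat/0108541 (2001).

[5] R. Böhmer et al., J. Non-Cryst. Solids **235–237**, 1 (1998).

[6] K. Schmidt-Rohr and H. W. Spiess, Phys. Rev. Lett. **66**, 3020 (1991).

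[7] H. Kaur, S. D. Verma, K. Paeng, L. J. Kaufman and M. A. Berg, Phys. Rev. E **98**, 040603 (2018).

[8] T. Uneyama, T. Miyaguchi and T. Akimoto, *Relaxation functions of Ornstein–Uhlenbeck process with fluctuating diffusivity*, arXiv:1903.00624 (2019).

[9] J. Kärger, Ann. Physik (7. Folge) **24**, 1 (1969).

[10] J. H. Jensen, *Diffusional kurtosis time dependence and the water exchange rate for the multi-compartment Kärger model*, Magn. Reson. Med. **91**, 761 (2024).

[11] A. Pemmasani, *What the occupation law of a finite Markov chain determines: time reversal and principal minors*, arXiv:2611.14587 (2026).

[12] K. Uhlenbeck, J. Differential Geom. **30**, 1 (1989).

[13] N. Donaldson, D. Fox and O. Goertsches, *Generators for rational loop groups and geometric applications*, arXiv:0803.0029 (2008).

[14] A. C. Dixon, Proc. Cambridge Philos. Soc. **11**, 350 (1902); D. Plaumann, B. Sturmfels and C. Vinzant, *Computing linear matrix representations of Helton–Vinnikov curves*, arXiv:1011.6057 (2010).
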